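\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}

\newcommand{\lda}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rb}{\overline r}
\newcommand{\id}{\mathrm{id}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
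\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\textbf{\Large Reduction Groups and the Solutions of the\\[1ex] Classical $N$-Reflection Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}
Caudrelier and Cramp\'e showed that a solution of the $N$-reflection equation turns a classical $r$-matrix into a new one. We prove the converse, for every simple Lie algebra and for a much larger class of foldings, and show that the equation forces the presence of a finite reduction group. A reduction group gives a solution exactly when an inequality of Riemann--Roch type is an equality. From this we obtain, for all $N$, the general solution for the rational, trigonometric and elliptic $r$-matrices of $\fsl_2$. For $\fsl_n$ we obtain explicit lists in the rational and trigonometric cases when the M\"obius transformation is generic, and a normal form in the remaining rational case.

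\section{Introduction}

The Poisson bracket of a Lax matrix is usually encoded in a solution of the classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r_{ab}(\lda,\mu),r_{ac}(\lda,\nu)]+[r_{ab}(\lda,\mu),r_{bc}(\mu,\nu)]-[r_{ac}(\lda,\nu),r_{cb}(\nu,\mu)]=0\,,
\end{equation}
which need not be skew-symmetric \cite{BV}. New solutions can be made from known ones by summing over images of the spectral parameter. This was done in \cite{Skr} with Sklyanin's reflection equation \cite{Sk}, and in \cite{CY,VY} with a cyclic symmetry of $r$; see \cite{Sto} for a dynamical version. Caudrelier and Cramp\'e \cite{CC} unified the two constructions. Given a map $\tau$, scalar functions $g^{(j)}$ with $g^{(0)}=1$ and a matrix $k$, they set $k^{(j)}(\nu)=k(\nu)k(\tau\nu)\cdots k(\tau^{j-1}\nu)$ and
\begin{equation}\label{rbar}
\rb_{ab}(\lda,\nu)=\sum_{j=0}^{N-1}g^{(j)}(\nu)\,k_b^{(j)}(\nu)\,r_{ab}(\lda,\tau^j\nu)\,k_b^{(j)}(\nu)^{-1}\,.
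\end{equation}
Their main result is that $\rb$ satisfies \eqref{cybe}, and governs a Poisson subalgebra, whenever the $N$-reflection equation
\begin{equation}\label{nre}
\rb_{ab}(\lda,\nu)\,k_a(\lda)=k_a(\lda)\,\rb_{ab}(\tau\lda,\nu)
\end{equation}
holds. They found one family of solutions for all $N$ and further examples for $N=2,3$. They left open the relation of \eqref{nre} to reduction groups \cite{Mik,RF,AT}, and the existence of a non-trivial $k$ for the rational $r$-matrix and a general M\"obius transformation. Classifications exist for the usual reflection equation, notably in its quantum form \cite{dVG,MRS,RV}. We know of none for $N\geq3$.

In Section \ref{sec:gen} we show that the sufficient condition \eqref{nre} is also necessary, even if the powers of $\tau$ are replaced by arbitrary maps and the conjugations by arbitrary linear operators (Theorem \ref{thm:conv}). The maps must form a finite group, $k$ must be $N$-unitary, and the $g^{(j)}$ are determined by $\tau$. What remains of the equation is a single numerical equality (Theorem \ref{thm:ind}). In Section \ref{sec:sol} we use it to classify the solutions. In particular, the non-trivial rational solutions sought in \cite{CC} exist if and only if $N\geq 3$. Section \ref{sec:mod} deals with the Poisson algebra and the Gaudin models.

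The description of $r$-matrices by complementary subalgebras and by sheaves without cohomology, which we use throughout, is due to Cherednik \cite{Ch} and was developed by Burban and Galinat \cite{BG} and by Abedin \cite{Ab}. Enclosing such a subalgebra in a maximal order is an idea from Stolin's work \cite{St}.

\section{$N$-reflection equation and reduction groups}\label{sec:gen}

Let $\fg$ be a complex simple Lie algebra of dimension $d$, with invariant form $(\,,)$. We identify $u\otimes v\in\fg\otimes\fg$ with the operator $x\mapsto(v,x)u$. Equation \eqref{cybe} becomes
\begin{equation}\label{op}
[r(\lda,\mu)x,r(\lda,\nu)y]=r(\lda,\mu)[x,r(\mu,\nu)y]+r(\lda,\nu)[r(\nu,\mu)x,y]\,,\qquad x,y\in\fg\,.
\end{equation}
The spectral parameter lies on a compact connected Riemann surface $X$, and all functions are meromorphic.

\begin{defi}
An $r$-matrix is a solution of \eqref{op} on $X\times X$ with the following property. For some meromorphic one-form $\varpi$ and finite set $S\subset X$, the only singularity of $r(\lda,\nu)\varpi(\nu)$ on $(X\setminus S)^2$ is the simple pole $\id\,d\nu/(\lda-\nu)$ on the diagonal. A folding of $r$ is a sum
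\begin{equation}\label{fold}
\rb(\lda,\nu)=\sum_{j=0}^{N-1}r(\lda,\tau_j\nu)\,T_j(\nu)\,,\qquad \tau_0=\id\,,\quad T_0=\id\,,
\end{equation}
where the $\tau_j:X\to X$ are distinct non-constant holomorphic maps and the $T_j$ are non-zero functions with values in $\End\fg$.
\end{defi}

Skew-symmetry is not assumed. If $k$ is a matrix normalizing $\fg$, the terms of \eqref{rbar} have this form, with $\tau_j=\tau^j$ and $T_j=g^{(j)}(\Ad k^{(j)})^{-1}$.

\begin{thm}\label{thm:conv}
For a folding $\rb$, the following are equivalent.
\begin{itemize}
\item[(a)] $\rb$ satisfies the classical Yang--Baxter equation.
\item[(b)] For generic $\mu,\nu$ and all $x,y$, one has $[\rb(\cdot,\mu)x,\rb(\cdot,\nu)y]\in\rb(\cdot,\mu)\fg+\rb(\cdot,\nu)\fg$.
\item[(c)] There are functions $\phi_{\tau_j}$ with values in $\Aut\fg$ such that
\begin{equation}\label{inv}
\rb(\lda,\nu)=\phi_{\tau_j}(\lda)\,\rb(\tau_j\lda,\nu)\,,\qquad j=0,\dots,N-1\,.
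\end{equation}
\end{itemize}
When they hold, the $\tau_j$ form a group $\Gamma$ of automorphisms of $X$, and for $\gamma,\gamma'\in\Gamma$
\begin{equation}\label{coc}
\phi_{\gamma\gamma'}(\lda)=\phi_{\gamma'}(\lda)\,\phi_\gamma(\gamma'\lda)\,,\qquad
T_\gamma=\frac{\gamma^*\varpi}{\varpi}\,\phi_\gamma^{-1}\,.
\end{equation}
\end{thm}

\proof
Summing \eqref{op} gives, for any folding,
\begin{equation}\label{sum}
[\rb(\lda,\mu)x,\rb(\lda,\nu)y]=\sum_i r(\lda,\tau_i\mu)[T_i(\mu)x,\rb(\tau_i\mu,\nu)y]
+\sum_j r(\lda,\tau_j\nu)[\rb(\tau_j\nu,\mu)x,T_j(\nu)y]\,.
\end{equation}
Clearly (a) implies (b). Assume (b) and write the left hand side as $\rb(\lda,\mu)x'+\rb(\lda,\nu)y'$. For generic $\mu,\nu$ the $2N$ points $\tau_i\mu$, $\tau_j\nu$ are distinct. The residue at $\lda=\mu$ gives $x'=[x,\rb(\mu,\nu)y]$. The residue at $\lda=\tau_i\mu$ then gives
\begin{equation}\label{key}
[T_i(\mu)x,\rb(\tau_i\mu,\nu)y]=T_i(\mu)[x,\rb(\mu,\nu)y]\,.
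\end{equation}
Because of its pole on the diagonal, $\rb$ is generically invertible. With $T=T_i(\mu)$ and $A=\rb(\tau_i\mu,\nu)\rb(\mu,\nu)^{-1}$, relation \eqref{key} reads $[Tx,Ay]=T[x,y]$. So $\ker T$ is an ideal, $T$ is invertible, and $\ad(Ay)=T(\ad y)T^{-1}$. Hence $A$ is an automorphism which does not depend on $\nu$. This proves (c), with $\phi_{\tau_i}(\mu)=A^{-1}$.

Assume (c). For generic $\nu$, the poles of $\rb(\cdot,\nu)$ outside $S$ are the points $\tau_j\nu$. By \eqref{inv}, $\tau_i\tau_j\nu$ is also a pole. Thus the $\tau_j$ form a finite monoid of surjective maps, which is a group. The first relation in \eqref{coc} follows from $\phi_\gamma(\lda)=\rb(\lda,\nu)\rb(\gamma\lda,\nu)^{-1}$. The second is the residue of \eqref{inv} at $\lda=\nu$. Together with \eqref{inv} it implies \eqref{key}, and inserting \eqref{key} in both sums of \eqref{sum} gives (a).
\endproof

\begin{cor}\label{cor}
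Let $N\geq2$, let $\tau$ be non-constant and let $\tau^0,\dots,\tau^{N-1}$ be distinct. The $N$-reflection equation holds if and only if $g^{(1)}\neq0$ and \eqref{rbar} satisfies \eqref{cybe}. In that case
\begin{equation}\label{rig}
\tau^N=\id\,,\qquad \Ad k^{(N)}=\id\,,\qquad g^{(j)}=(\tau^j)^*\varpi/\varpi\,.
\end{equation}
\end{cor}

\proof
The non-zero terms of \eqref{rbar} form a folding, and \eqref{nre} is \eqref{inv} for $\tau$, with $\phi_\tau=\Ad k$. If it holds, the pole at $\lda=\nu$ forces $g^{(1)}\neq0$, and iteration gives (c) with $\phi_{\tau^j}=\Ad k^{(j)}$. The group $\Gamma$ contains $\tau$ and has at most $N$ elements, so $\tau^N=\id$, and \eqref{coc} gives the rest of \eqref{rig}. Conversely, if (a) holds and $g^{(1)}\ne0$, the automorphisms $\phi_\tau$ and $\Ad k$ are proportional by \eqref{coc}, hence equal.
\endproof

The second relation in \eqref{rig} is the $N$-unitarity of \cite{CC}.

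\begin{rem}
Nothing is lost by taking the $\tau^j$ distinct. Otherwise $\tau$ has order $M<N$. If $\rb$ is generically invertible, \eqref{nre} gives $\Ad k^{(M)}=\id$, and \eqref{rbar} collapses to $M$ terms. None of them vanishes, since $\tau$ permutes the poles, so up to a factor we have the $M$-reflection equation. If degenerate $\rb$ are allowed, every $k$ is a solution: take $\tau=\id$ and make $\rb=0$ by the Cayley--Hamilton theorem.
\end{rem}

A \emph{reduction group} is a finite group $\Gamma\subset\Aut X$ together with $\Aut\fg$-valued functions $\phi_\gamma$ obeying the first relation in \eqref{coc}. It acts on $\fg$-valued functions by $Y(\lda)\mapsto\phi_\gamma(\lda)Y(\gamma\lda)$, and the second relation in \eqref{coc} attaches a folding to it. We call it a \emph{solution} if \eqref{inv} holds, that is, if all the functions $\rb(\cdot,\nu)x$ are invariant. We now determine when this happens.

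Enlarge $S$ so that it is non-empty and $\Gamma$-stable, and contains the poles of the $\phi_\gamma$, the zeros and poles of $\varpi$, and the points with non-trivial stabilizer. Let $\hat\fg=\bigoplus_{p\in S}\fg((t_p))$, where $t_p$ is a local coordinate at $p$. Functions on $X$ are embedded in $\hat\fg$ by their Laurent expansions, and $\fg_\out$ denotes those which are holomorphic outside $S$. Define
\[
\Pi:\hat\fg\to\fg_\out\,,\qquad (\Pi Y)(\lda)=\sum_{p\in S}\res_{\nu=p}\,r(\lda,\nu)Y(\nu)\varpi(\nu)\,,\qquad \Lambda=\ker\Pi\,.
\]
If $Y$ is a function on $X$ whose poles outside $S$ are simple, the residue theorem gives
\begin{equation}\label{cauchy}
Y-\Pi Y=\sum_{p\notin S}r(\cdot,p)\res_p(Y\varpi)\,.
\end{equation}
Hence $\hat\fg=\Lambda\oplus\fg_\out$, and $r(\cdot,p)x\in\Lambda$ for $p\notin S$. For invariant $Y$ we have $\gamma^*(Y\varpi)=T_\gamma Y\varpi$, so \eqref{cauchy} also shows the following.
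\begin{itemize}
\item[($*$)] Let $\nu\notin S$. An invariant function $Y\in\Lambda$ whose poles outside $S$ are simple and lie in $\Gamma\nu$ is equal to $\rb(\cdot,\nu)x$, with $x=\res_\nu(Y\varpi)$.
\end{itemize}
The space $\Lambda$ is a \emph{lattice}: for large $l$ it lies between $\Lambda_l$ and $\Lambda_{-l}$, where $\Lambda_l=\bigoplus_p t_p^l\fg[[t_p]]$. Indeed $\Pi$ vanishes on $\Lambda_l$ for large $l$, and $\Lambda/\Lambda_l$ embeds in the finite-dimensional space $\hat\fg/(\Lambda_l+\fg_\out)$.

Let $\pi:X\to\bar X=X/\Gamma$ be the quotient map, $K$ and $\bar K$ the two function fields, and $\bar g$ the genus of $\bar X$. By Galois descent, the invariant functions form a Lie algebra $\fb$ of dimension $d$ over $\bar K$. Moreover $\hat\fg^\Gamma=\bigoplus_{y\in\pi(S)}\fb\otimes_{\bar K}\CC((s_y))$, where $s_y$ is a local coordinate at $y$. If a lattice $M$ of $\hat\fg^\Gamma$ is a direct sum of $\CC[[s_y]]$-modules, with bases $(e_i^y)$, we define its \emph{volume} by
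\[
v(M)=\frac12\sum_y\mathrm{ord}_y\det\big((e_i^y,e_j^y)\big)_{i,j}\,.
\]
For two such lattices $M'\subset M$ one has $v(M')=v(M)+\dim M/M'$, and this rule extends $v$ to all lattices. Thus $v(\Lambda^\Gamma)$ is computed by linear algebra from finitely many Laurent coefficients of the $\phi_\gamma$.

\begin{thm}\label{thm:ind}
Every reduction group satisfies
\begin{equation}\label{ineq}
v(\Lambda^\Gamma)\geq(1-\bar g)\dim\fg\,.
\end{equation}
It is a solution if and only if equality holds, and also if and only if $\Pi$ preserves $\hat\fg^\Gamma$.
\end{thm}

\proof
Over $\bar X\setminus\pi(S)$, the invariant holomorphic functions are the sections of a vector bundle of rank $d$, on which $(\,,)$ is non-degenerate. A lattice $M$ made of $\CC[[s_y]]$-modules extends it to a bundle on $\bar X$. The Gram determinant shows that this bundle has degree $-v(M)$. The Riemann--Roch theorem therefore reads
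\[
\dim(M\cap\fg_\out^\Gamma)-\dim\hat\fg^\Gamma/(M+\fg_\out^\Gamma)=(1-\bar g)d-v(M)\,.
\]
Both sides drop by $\dim M/M'$ when $M$ is replaced by a sublattice $M'$, so this holds for all lattices. For $M=\Lambda^\Gamma$ the intersection is zero. This proves \eqref{ineq}. It also shows that equality is equivalent to $\hat\fg^\Gamma=\Lambda^\Gamma\oplus\fg_\out^\Gamma$, which says that $\Pi$ preserves $\hat\fg^\Gamma$.

Suppose that this is so, and let $Y(\lda)=\sum_\gamma\phi_\gamma(\lda)r(\gamma\lda,\nu)x$ with $\nu\notin S$. Then $Y-\Pi Y$ is invariant, and it equals $\rb(\cdot,\nu)x$ by ($*$). So we have a solution. Conversely, for $Y\in\hat\fg^\Gamma$ the relation $\gamma^*(Y\varpi)=T_\gamma Y\varpi$ gives
\[
(\Pi Y)(\lda)=\frac1{|\Gamma|}\sum_{p\in S}\res_{\nu=p}\,\rb(\lda,\nu)Y(\nu)\varpi(\nu)\,,
\]
which is invariant if \eqref{inv} holds.
\endproof

In particular a reduction group which preserves $\Lambda$ is a solution. When $\Lambda^\Gamma$ is made of $\CC[[s_y]]$-modules, we denote by $\cB$ the bundle which it defines on $\bar X$. Then $H^0(\cB)=0$, and we have a solution if and only if $H^1(\cB)=0$. For $\bar X=\PP^1$ this means $\cB\cong\cO(-1)^d$.

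\section{Classification of the solutions}\label{sec:sol}

Unless stated otherwise, $\fg=\fsl_n$ with the trace form, $\tau$ has order $N\geq2$, the $g^{(j)}$ are given by \eqref{rig}, and $k\in GL_n(K)$ is taken up to a scalar function. We write $M_n$ for the algebra of $n\times n$ matrices, $E_{ij}$ for the matrix units and $\fn$ for the strictly upper triangular matrices.

By Corollary \ref{cor} we may assume $\Ad k^{(N)}=\id$. The invariants in $M_n(K)$ then form a central simple algebra over $\bar K$, which is isomorphic to $M_n(\bar K)$ by Tsen's theorem. By the Skolem--Noether theorem it equals $hM_n(\bar K)h^{-1}$ for some $h\in GL_n(K)$. Hence
\begin{equation}\label{kh}
k(\lda)=h(\lda)\,h(\tau\lda)^{-1}\,.
\end{equation}
We identify $\fb$ with $\fsl_n(\bar K)$ through $Z\mapsto hZh^{-1}$. We remain free to multiply $h$ by a scalar function, and on the right by an element of $GL_n(\bar K)$.

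\begin{lem}\label{lem}
Let $p\in X$ and let $s$ be a local coordinate at $\pi(p)$. Let $J$ be the set of $Z\in M_n((s))$ such that $hZh^{-1}$ is regular at $p$, with value in $\fn$. In a suitable basis of $\CC((s))^n$, $J$ is contained in $I=\fn+sM_n[[s]]$. The same holds if the value at $p$ is required to be strictly lower triangular.
\end{lem}

\proof
$J$ is a finitely generated $\CC[[s]]$-module, closed under products, and $J^l\to0$ as $l\to\infty$. So it preserves $F=\CC[[s]]^n+J\,\CC[[s]]^n$ and acts nilpotently on $F/sF$. Lift a basis in which this action is strictly upper triangular.
\endproof

\subsection{Rational $r$-matrix}

Here $X=\PP^1$, $r=\id/(\lda-\nu)$ and $\varpi=d\nu$, so that $g^{(j)}=(\tau^j)'$. The lattice $\Lambda$ consists of the series which are regular at all points of $S$ and vanish at $\infty$. We choose the coordinate $z=\pi(\lda)$ with $\pi(\infty)=\infty$. The $r$-matrix of $\mathfrak{gl}_n$ used in \cite{CC} has the same solutions, because the central part of $\rb$ is
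\[
\sum_j\frac{(\tau^j)'(\nu)}{\lda-\tau^j\nu}=\frac{\pi'(\nu)}{\pi(\lda)-\pi(\nu)}\,,
\]
which is invariant. If $\tau(\infty)\neq\infty$, no non-trivial power of $\tau$ fixes $\infty$. This case can be treated for all $\fg$ and all finite groups.

\begin{thm}\label{thm:rat1}
Let $\fg$ be simple and let $\Gamma$ be a group of $N$ M\"obius transformations such that the orbit of $\infty$ has $N$ points $\infty,p_1,\dots,p_{N-1}$. The solutions are given by $\phi_\gamma(\lda)=H(\lda)H(\gamma\lda)^{-1}$, where $H$ is any $\Aut\fg$-valued function of the form
\[
H(\lda)=\id+\sum_{j=1}^{N-1}\frac{H_j}{\lda-p_j}\,,\qquad H_j\in\End\fg\,.
\]
The function $H$ is unique, and $\rb(\lda,\nu)=\pi'(\nu)H(\lda)H(\nu)^{-1}/(\pi(\lda)-\pi(\nu))$.

For $\fg=\fsl_n$, the solutions are in bijection with the sequences of subspaces $U_1,\dots,U_{N-1}\subsetneq\CC^n$ such that $\sum_j\dim U_j=mn$ for an integer $m$, and no non-zero polynomial row vector $w$ of degree $<m$ satisfies $w(p_j)U_j=0$ for all $j$. One has $H=\Ad h$, where $h$ is the monic matrix polynomial of degree $m$ with $h(p_j)U_j=0$ for all $j$.
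\end{thm}

\proof
Given $H$, the functions $H(\lda)x/(\pi(\lda)-\pi(\nu))$ are invariant and lie in $\Lambda$. By ($*$) we get a solution with the stated $\rb$. If $H$ and $\tilde H$ give the same solution, the entries of $H^{-1}\tilde H$ are $\Gamma$-invariant and have poles only at the $p_j$. As they are regular at $\infty$, they have no poles, and $\tilde H=H$.

Now take any solution. Expansion at $\lda=\infty$ identifies the component of $\hat\fg^\Gamma$ at $z=\infty$ with $\fg((\lda^{-1}))$. The corresponding component of $\Lambda^\Gamma$ lies in $\lda^{-1}\fg[[\lda^{-1}]]$, which has volume $d$. The other components have volume $\geq0$, because the invariant form is regular on them. Since the total is $d$, the inclusion is an equality. So the sections of $\cB(\infty)$ are all the invariant functions which are holomorphic away from the $p_j$, and they form a Lie algebra. By the definition of $\cB$, their poles are simple. As $\cB(\infty)$ is trivial, evaluation at $\infty$ is an isomorphism from this Lie algebra to $\fg$. Its inverse $x\mapsto H(\lda)x$ gives the required $H$.

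For $\fsl_n$ we have $H=\Ad h$, since $H(\infty)=\id$. Take $h$ polynomial with coprime entries. At any point, the order of the pole of $\Ad h$ is the difference between the largest and the smallest exponent in the Smith form of $h$. So the conditions on $H$ say that $h$ is monic up to a scalar, is invertible at finite points other than the $p_j$, and has exponents $0$ or $1$ at $p_j$. Put $m=\deg h$ and $U_j=\ker h(p_j)$. Then $\sum\dim U_j=\deg\det h=mn$. If $w(p_j)U_j=0$ for all $j$, then $wh^{-1}$ is polynomial, so $w=0$ or $\deg w\geq m$.

Conversely, given the $U_j$, each row of $h$ is determined by an invertible linear system of size $mn$. We have $\mathrm{ord}_{p_j}\det h\geq\dim\ker h(p_j)\geq\dim U_j$. Since $\deg\det h=mn$, these are equalities and $\det h$ has no other zero. So $h$ has the required exponents.
\endproof

For $\fsl_n$ and $N=2$ we must have $m=0$, so $k$ is scalar. For every $N\geq3$, two complementary non-zero subspaces $U_1,U_2$, with the other $U_j$ zero, give a non-scalar solution. For instance
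\[
\tau(\lda)=\frac1{1-\lda}\,,\qquad h=\diag(\lda,\lda-1)\,,\qquad k=\diag(\lda^2,\lda-1)
\]
solve the $3$-reflection equation.

If $\tau(\infty)=\infty$, a translation brings $\tau$ to the form $\tau(\lda)=\omega\lda$, with $\omega$ a primitive $N$-th root of unity. We take $z=\lda^N$.

\begin{thm}\label{thm:rat2}
For $\tau(\lda)=\omega\lda$, the solutions are the matrices \eqref{kh} with
\begin{equation}\label{hu}
h=u\,\diag(Q_1,\dots,Q_n)\,,\qquad u\in GL_n(\CC[\lda])\,,
\end{equation}
where $1=Q_1\,|\,Q_2\,|\cdots|\,Q_n$ are monic divisors of degree $<N$ of $\lda^N-a$, for some $a\in\CC$, and the following condition holds. With $\fp=\mathrm{span}\{E_{ij}:Q_j\,|\,Q_i\}$, the linear system
\begin{equation}\label{rank}
\deg\big(h\,(x+(\lda^N-a)y)\,h^{-1}\big)<N\,,\qquad (x,y)\in\fp\times\fn\,,
\end{equation}
has $n^2$ linearly independent solutions.
\end{thm}

\proof
We add the scalar summand $\cO(-\infty)$ to $\cB$, which does not change its cohomology. Then $\cB$ is the sheaf of all $Z\in M_n(\CC(z))$ such that $hZh^{-1}$ is regular and vanishes at $\infty$. It is closed under products. Its summands have degree $\leq-1$. So $\dim H^0(\cB(\infty))\leq n^2$, with equality exactly when $k$ is a solution. For $h$ as in \eqref{hu}, each solution of \eqref{rank} gives a section $x+(z-a)y$ of $\cB(\infty)$. This proves sufficiency.

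Now let $k$ be a solution. Define a $\cB$-stable bundle $F$ as $\cO^n+\cB\,\cO^n$ on the affine line, and as the span of the basis $(e_i)$ of Lemma \ref{lem} at $\infty$. Passing to the basis $(se_n,e_1,\dots,e_{n-1})$ preserves $I$ and changes $\deg F$ by one, so we can arrange that $\deg F=0$. Since $\End F/\cB$ is torsion, $H^1(\End F)=0$. Hence $F$ is trivial. After changing $h$, we have $\cB\subset M_n\otimes\cO$, and the values of $\cB$ at $\infty$ lie in $\fn$.

Let $\cB'$ agree with $\cB$ on the affine line and with $M_n\otimes\cO$ at $\infty$. Then $\fp:=H^0(\cB')$ is a unital subalgebra of $M_n$. It maps onto $\cB'/\cB$ because $H^1(\cB)=0$, so $\fp+\fn=M_n$. Thus $\fp$ contains an upper triangular matrix with distinct eigenvalues. After conjugation by a constant upper triangular matrix, $\fp$ contains all diagonal matrices. It is then spanned by matrix units, and contains $E_{ij}$ for $i\geq j$. It follows that
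\[
\cB'=\bigoplus_{i,j}E_{ij}\,\cO(-D_{ij})
\]
with effective divisors $D_{ij}$ on the affine line. Here $\deg D_{ij}\leq1$ because $H^1(\cB')=0$, and $D_{ij}\leq D_{1n}$ because $E_{ij}=E_{i1}E_{1n}E_{nj}$. So, for some $a$, the sections of $\cB$ on the affine line are $\fp+(z-a)M_n[z]$.

The module $h^{-1}\CC[\lda]^n$ is stable under diagonal matrices, so it is a direct sum of fractional ideals $Q_i^{-1}\CC[\lda]$. This gives \eqref{hu} with rational $Q_i$, and we rescale $h$ so that $Q_1=1$. Now $f(z)E_{ij}$ is a section of $\cB$ on the affine line if and only if $f(\lda^N)Q_i/Q_j$ is a polynomial. Taking $f=1$ gives the chain of divisibilities and the stated form of $\fp$. Since $(z-a)E_{1n}$ is a section and $(z-a)^{-1}E_{n1}$ is not, $Q_n$ is a proper divisor of $\lda^N-a$. Finally $\cB\subset I$ at $\infty$, so every section of $\cB(\infty)$ has the form $x+(z-a)y$ with $x\in\fp$ and $y\in\fn$. This gives $n^2$ independent solutions of \eqref{rank}.
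\endproof

Let $N_{ij}\in\{1,\dots,N\}$ be congruent to $\deg Q_j-\deg Q_i$ modulo $N$. Testing \eqref{rank} on matrix units shows that the condition of the theorem holds if
\begin{equation}\label{deg}
\deg(\text{column $i$ of }u)+\deg(\text{row $j$ of }u^{-1})<N_{ij}\qquad\text{for all }i,j\,.
\end{equation}
When the $Q_i$ are distinct, $\dim\fp+\dim\fn=n^2$, and \eqref{deg} is also necessary. A constant $u$ is always allowed. The family $\theta+\lda G$ with $G^N=1$ of \cite{CC} is the case where $u$ is constant and the $Q_i$ are products of consecutive factors $\theta+\omega^{-j}\lda$.

\begin{rem}
It is asked in \cite{CC} whether repeated folding terminates. For the rational $r$-matrix it can be continued indefinitely. Remove the gauge factor $h$ from $\rb$ and regard the result as an $r$-matrix in $z$, shifted so that $a=0$. Its lattice is given by $\cB$. By the proofs above it contains, for some $m\geq 1$, all regular series which are diagonal at $0$ and $O(z^{-m})$ at $\infty$. Take a rotation of order $mn$ and $h'=\diag(z^m,z^{2m},\dots,z^{nm})$. The traceless combinations of the functions $z^{m((i-j)\bmod n)}E_{ij}/(z^{mn}-w^{mn})$ are invariant and lie in this lattice, so by ($*$) we have a solution. The outcome is again a folding of the rational $r$-matrix, and the argument repeats.
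\end{rem}

\subsection{Trigonometric $r$-matrix}

Write $x=x_++x_0+x_-$ for the strictly upper, diagonal and strictly lower parts of $x$, and let
\[
r(\lda,\nu)x=\frac{\nu x_++\frac12(\lda+\nu)x_0+\lda x_-}{\lda-\nu}\,,\qquad\varpi=\frac{d\nu}\nu\,.
\]
For $n=2$ this is proportional to the trigonometric matrix of \cite{CC}. For a regular series $Y$ one finds
\begin{equation}\label{Pitrig}
\Pi Y=Y(0)_-+\tfrac12\big(Y(0)_0+Y(\infty)_0\big)+Y(\infty)_+\,.
\end{equation}
The regular series and $\fg_\out$ span $\hat\fg$, so $\Lambda$ consists of the regular series for which \eqref{Pitrig} vanishes. In this subsection $0$ and $\infty$ lie in different orbits of $\tau$. We normalize $\pi$ so that its divisor is $D_0-D_\infty$, where $D_0$ and $D_\infty$ are the fibres through $0$ and $\infty$, with multiplicities.

\begin{thm}\label{thm:trig}
Let $0$ and $\infty$ lie in different orbits of $\tau$. Then $k$ is a solution if and only if $k=\diag(k_1,\dots,k_n)$ and, for all $i<j$, there is a rational function $\psi_{ij}$ with
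\[
\frac{k_i(\lda)}{k_j(\lda)}=\frac{\psi_{ij}(\lda)}{\psi_{ij}(\tau\lda)}\,,\qquad
[\infty]-D_\infty\leq\dv\psi_{ij}\leq D_0-[0]\,.
\]
If $\tau$ fixes neither $0$ nor $\infty$, the number of solutions is
\begin{equation}\label{count}
\sum_{m_1+\dots+m_n=N-1}\left(\frac{(N-1)!}{m_1!\cdots m_n!}\right)^2.
\end{equation}
\end{thm}

\proof
Let $k$ be a solution and let $M$ be the kernel of $Y\mapsto Y(0)_0$ on $\Lambda^\Gamma$. It is a direct sum of $\CC[[s_y]]$-modules of volume $\geq0$. By Lemma \ref{lem}, those at $\pi(0)$ and $\pi(\infty)$ lie in conjugates of $I\cap\fsl_n((s))$, which has volume $(d+n-1)/2$. So $v(M)\geq d+n-1$, while $v(\Lambda^\Gamma)=d$. Hence every traceless diagonal matrix $x$ is $Y(0)_0$ for some $Y\in\Lambda^\Gamma$. Changing the sign of $Y$ on the orbit of $\infty$ gives an invariant series whose image under \eqref{Pitrig} is $x$. By Theorem \ref{thm:ind}, $x$ is invariant. So $k$ is diagonal.

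For diagonal $k$ we apply ($*$) to each matrix position separately. For diagonal $x$, the function $x\,(\pi+\pi(\nu))/(\pi-\pi(\nu))$ is invariant and lies in $\Lambda$, so there is no condition. For $i<j$ we need non-zero invariant functions in $\Lambda$ of the form
\[
\frac{\psi\,E_{ij}}{\pi-\pi(\nu)}\qquad\text{and}\qquad\frac{\tilde\psi\,\pi\,E_{ji}}{\pi-\pi(\nu)}\,,
\]
with simple poles on $\Gamma\nu$ only. This means $\dv\psi\geq[\infty]-D_\infty$ and $\dv\tilde\psi\geq[0]-D_0$. The product $\psi\tilde\psi$ is a function of $\pi$ whose polar divisor contains no full fibre, so it is constant. This gives the stated condition.

If both orbits are free, $\psi_{ij}$ is finite and non-zero at $0$ and $\infty$. Hence it is unique up to a constant, and $\psi_{il}\propto\psi_{ij}\psi_{jl}$. A solution therefore amounts to a choice, for the functions $\psi_{i,i+1}$, of disjoint sets of zeros among the $N-1$ points of $D_0-[0]$ and of disjoint sets of poles, of the same sizes $m_i$, in $D_\infty-[\infty]$. This gives \eqref{count}.
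\endproof

For $n=2$ the number \eqref{count} is $\binom{2N-2}{N-1}=2,6,20,\dots$ So the examples of \cite{CC} for $N=2,3$ are exhaustive when $\tau$ is generic.\footnote{In the arXiv version of \cite{CC}, $a^2-bc$ should read $a^2+bc$ in the weight for $N=2$, and the second diagonal entry of the last matrix for $N=3$ needs a factor $\nu$.}

\subsection{General solution for $n=2$}

We now treat together the three following cases, in all of which $\bar X=\PP^1$:
\begin{itemize}
\item[(R)] the rational $r$-matrix, with any $\tau$;
\item[(T)] the trigonometric $r$-matrix, with $0$ and $\infty$ in the same orbit;
\item[(E)] the elliptic $r$-matrix, with $\tau$ not a translation.
\end{itemize}
In (E), $X$ is an elliptic curve. Let $E_0\subset K^2$ be an indecomposable bundle of rank $2$ and odd degree. It is unique up to isomorphism and twisting by a line bundle \cite{At}. The bundle $\End_0E_0$ of its traceless endomorphisms has no cohomology, and up to a gauge transformation the elliptic $r$-matrix is the Cauchy kernel of this bundle \cite{BH,BG}. We work in this gauge, so that $\Lambda$ consists of the traceless series preserving $E_0$. In (R) and (T) we put $E_0=\cO^2$. In all three cases $\Lambda^\Gamma$ is made of $\CC[[s_y]]$-modules and $\cB$ is a sheaf of Lie algebras.

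For an effective divisor $\Delta$ on $X$, let $\cO_\Delta=\cO/\cO(-\Delta)$ be the algebra of jets of functions along $\Delta$.

\begin{defi}
An interpolation datum consists of effective divisors $\Delta'\leq\Delta$ and an element $\xi\in\cO_\Delta$. They are subject to the following rules, which also define an integer $m$ and a point $p_*$.
\begin{itemize}
\item[(R)] $\Delta=\Delta'+[\infty]$ and $p_*=\infty$. We put $m=2$ if $\infty\in\Delta'$, and $m=3$ otherwise.
\item[(T)] $\Delta-\Delta'\leq[0]+[\infty]\leq\Delta$ and $p_*=0$. We put $m=0$ if $\deg\Delta$ is even and $\xi(0)=\xi(\infty)$, or if $\deg\Delta$ is odd and $\xi(0)\neq\xi(\infty)$. Otherwise $m=2$.
\item[(E)] $\Delta=\Delta'$ and $m=0$.
\end{itemize}
\end{defi}

The datum defines the bundle $E=\{(f_1,f_2)\in\cO^2: f_2=\xi f_1\text{ in }\cO_{\Delta'}\}$. At a point $p$ of multiplicity $j$ in $\Delta'$, with local coordinate $t$, it has the basis $\ell=(1,\xi)$, $\ell'=(0,t^j)$. For $p\in\Delta$, the \emph{marked line} in the fibre of $E$ is spanned by $\ell$ if $p\in\Delta-\Delta'$, and by $\ell'$ otherwise.

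We say that $h$ \emph{belongs} to the datum if $h^{-1}E_0=E(D)$ for some divisor $D$ and, in case (T), $h^{-1}$ sends the first coordinate line at $0$ and the second coordinate line at $\infty$ to the marked lines. Finding $h$ is a linear problem. On $\PP^1$ one needs $\deg\Delta'=2l$, and the columns of $h^{-1}$ are two polynomial solutions of $f_2=\xi f_1$ along $\Delta'$, homogeneous of degree $l$, with non-zero determinant. In case (E), $h$ exists when $E$ is indecomposable of odd degree. We now choose the coordinate on $\bar X$ so that $\pi$ is finite on $\Delta$.

\begin{thm}\label{thm:two}
In cases (R), (T) and (E), the solutions are the matrices \eqref{kh} where $h$ belongs to an interpolation datum with the following property. There are polynomials $q(w)$ of degree $\leq2$ and $c(w)$ of degree $\leq3$, with $c\neq0$ unless $q$ is constant, such that
\begin{equation}\label{qc}
\pi=q(\xi)\quad\text{and}\quad c(\xi)=0\qquad\text{in }\cO_\Delta\,,
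\end{equation}
and, if $m>0$, $(w-\xi(p_*))^m$ divides both $q(w)-\pi(p_*)$ and $c(w)$.
\end{thm}

\proof
We first check that any $h$, multiplied on the right by a generic constant matrix, belongs to a datum. Choose $D$ so that $E=h^{-1}E_0(-D)$ is contained in $\cO^2$ but at no point in $t\cO^2$. Locally $E$ is spanned by a vector which is non-zero at $t=0$ and by $t^j\cO^2$. In a generic basis this vector can be taken as $(1,\xi)$, which defines $\Delta'$ and $\xi\in\cO_{\Delta'}$. A line in the fibre is spanned either by $\ell+b\ell'$, which amounts to extending $\xi$ by one order, or by $\ell'$. For $j=0$ the generic basis avoids the second possibility. This gives the datum in case (T). In case (R) we extend $\xi$ arbitrarily at $\infty$.

Let $h$ belong to a datum, and put $\cB_1=\cB\cap(\fsl_2\otimes\cO)$. A local section $Z=\left(\begin{smallmatrix}\alpha&\beta\\ \beta'&-\alpha\end{smallmatrix}\right)$ of $\fsl_2\otimes\cO$ has, in the basis $\ell,\ell'$, the matrix
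\[
\begin{pmatrix}\eta&t^j\beta\\ t^{-j}\Phi&-\eta\end{pmatrix},\qquad
\Phi=\beta'-2\alpha\xi-\beta\xi^2\,,\qquad\eta=\alpha+\beta\xi\,.
\]
So $Z\in\cB_1$ if and only if $\Phi=0$ in $\cO_\Delta$ and the following further conditions hold. In case (R) the matrix must vanish at $\infty$. This adds $\eta(\infty)=0$, and also $\beta(\infty)=0$ if $j=0$ there. In case (T) the eigenvalues on the two marked lines must agree. Since $\deg\Delta'$ is even, this reads $\eta(0)=(-1)^{\deg\Delta}\eta(\infty)$. Now $\eta(0)$ and $\eta(\infty)$ are the eigenvalues of the same traceless matrix $Z(\pi(0))$ on $(1,\xi(0))$ and $(1,\xi(\infty))$. They are equal if $\xi(0)=\xi(\infty)$ and opposite otherwise. So the condition is empty if $m=0$, and it is $\eta(0)=0$ if $m=2$.

To combine these conditions, let $A=\cO_\Delta\times\CC[\epsilon]/(\epsilon^m)$, and extend $\pi$ and $\xi$ to the second factor by $\pi(p_*)$ and $\xi(p_*)+\epsilon$. In that factor $\Phi$ becomes $\Phi(p_*)-2\eta(p_*)\epsilon-\beta(p_*)\epsilon^2$. So in all cases $\cB_1$ is the kernel of the map $Z\mapsto\Phi\in A$, and
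\[
v(\cB_1)=\dim V\,,\qquad V=\CC[\pi]+\CC[\pi]\xi+\CC[\pi]\xi^2\subset A\,.
\]
The conditions of the theorem say that \eqref{qc} holds in $A$. They imply $\dim V\leq3$, hence $v(\cB)\leq3$, and $k$ is a solution by Theorem \ref{thm:ind}.

Conversely, let $k$ be a solution. The sheaf $\cB$ preserves the bundle $F=\pi_*(h^{-1}E_0)\cap\bar K^2$. It differs from $\End_0F$, which has volume $0$. So at some point its image in $\fsl_2$ is a proper subalgebra, and preserves a line. The sections of $F$ with value in this line form a $\cB$-stable bundle of degree $\deg F-1$. Twisting one of these two bundles, we get a $\cB$-stable bundle of degree $0$. It is trivial because $H^1(\cB)=0$. After changing $h$, we may therefore assume that $h$ belongs to a datum and that $\cB=\cB_1$. Then $\dim V=3$. Since $H^0(\cB)=0$, the elements $1,\xi,\xi^2$ are independent, so they form a basis of $V$. Hence $\pi=q(\xi)$ in $A$, with $\deg q\leq2$. If $q$ is not constant, expanding $\pi\xi^{3-\deg q}$ in this basis gives a cubic relation $c(\xi)=0$.
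\endproof

As an example in case (T), take $\Delta'=[p_1]+[p_2]$ and $\Delta=\Delta'+[0]+[\infty]$, with $\xi(0)=\xi(\infty)$ and with $\xi(0),\xi(p_1),\xi(p_2)$ distinct. For every $N$ this gives the non-diagonal solution
\[
k(\lda)=C^{-1}\diag\left(\frac{\tau\lda-p_2}{\lda-p_2},\frac{\tau\lda-p_1}{\lda-p_1}\right)C\,,\qquad C=\begin{pmatrix}p_1&1\\p_2&1\end{pmatrix}.
\]
In case (E), take for $\Delta$ any three distinct points, and let $\xi$ take distinct values on them. Then $q$ and $c$ exist by interpolation. A summand of $E$ of degree $\geq-1$ would lie in a constant line, since $X$ has no map of degree one to $\PP^1$. But a constant line meets $E$ in degree $\leq-2$. So $E$ is indecomposable of degree $-3$, and we get solutions depending on three points, for each $\tau$ of order $2$, $3$, $4$ or $6$ with a fixed point.

The only case left for $n=2$ is a translation of an elliptic curve. Then $\bar g=1$, so a solution has $\deg\cB=0$, and the inclusion $\pi^*\cB\subset\End_0E_0$ is an equality. Thus $\Gamma$ preserves $\Lambda$, which is also sufficient. The solutions are the $N$-unitary $k$ for which $\Ad k$ is an isomorphism from $\tau^*\End_0E_0$ to $\End_0E_0$.

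\section{Consequences for integrable models}\label{sec:mod}

\subsection{Poisson subalgebra}

Let $L$ be the universal Lax matrix of $r$. Its components $L_x(\nu)=(x,L(\nu))$ are independent at distinct generic points, and satisfy
\begin{equation}\label{rll}
\{L_x(\mu),L_y(\nu)\}=L_{[x,r(\mu,\nu)y]}(\mu)+L_{[r(\nu,\mu)x,y]}(\nu)\,.
\end{equation}
For a folding \eqref{fold}, put $B_x(\nu)=\sum_jL_{T_j(\nu)x}(\tau_j\nu)$. In the case \eqref{rbar} this is the matrix $B$ of \cite{CC}, where the ``if'' part of the next statement was proved.

\begin{prop}
The brackets $\{B_x(\mu),B_y(\nu)\}$ are linear combinations of the components of $B(\mu)$ and $B(\nu)$ if and only if the conditions of Theorem \ref{thm:conv} hold. In that case $B$ satisfies \eqref{rll} with $r$ replaced by $\rb$.
\end{prop}

\proof
By \eqref{op}, the map $L_x(\nu)\mapsto r(\cdot,\nu)x$ sends \eqref{rll} to the pointwise bracket. It is injective, as one sees from the poles, and it sends $B_x(\nu)$ to $\rb(\cdot,\nu)x$. The two assertions become conditions (b) and (a) of the theorem.
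\endproof

Quantum reflection algebras are coideal subalgebras, and the classical counterpart of this property is a coideal condition for the cobracket \cite{BC,Sch}. For skew-symmetric $r$, the cobracket is $\delta L(\nu)=\sum_{a,b}[e_a,e_b]\,L_{e_a}(\nu)\otimes L_{e_b}(\nu)$ up to normalization, with $(e_a)$ an orthonormal basis of $\fg$.

\begin{prop}\label{coid}
For a solution as in Corollary \ref{cor} and generic $\nu$, the components of $B(\nu)$ span a coideal for $\delta$ if and only if $N=2$ and $g^{(1)}=-1$.
\end{prop}

\proof
The components of the $L(\tau^j\nu)$ span a coalgebra dual to the Lie algebra $\fg^N$. A subspace is a coideal when its annihilator is a subalgebra. After applying $\Ad k^{(j)}(\nu)$ in the $j$-th factor, the annihilator of $B(\nu)$ is $\{(y_j):\sum_jg^{(j)}y_j=0\}$, and all $g^{(j)}$ are non-zero. If $N\geq3$, take elements supported on $\{0,1\}$ and $\{0,2\}$ which do not commute. Their bracket has a single non-zero component, so it is not in the annihilator. If $N=2$, the pairs $(-g^{(1)}y,y)$ form a subalgebra exactly when $g^{(1)}=-1$.
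\endproof

\subsection{Gaudin models}

Let $\sigma_1,\dots,\sigma_L$ be independent $\fg$-valued spins with the Lie--Poisson bracket, and let $z_1,\dots,z_L$ be generic points. For any solution, $B_x(\nu)=\sum_l(\sigma_l,\rb(z_l,\nu)x)$ represents the algebra above. Hence the residues of $\frac12(B(\nu),B(\nu))$ at the $z_l$ are in involution \cite{BV,CC}.

For example, take Theorem \ref{thm:rat2} with $u=1$. Put $Q_{ij}=Q_i/Q_j$ if $E_{ij}\in\fp$, and $Q_{ij}=(\lda^N-a)Q_i/Q_j$ otherwise. By ($*$),
\[
\rb(\lda,\nu)E_{ij}=\frac{N\nu^{N-1}}{\lda^N-\nu^N}\,\frac{Q_{ij}(\lda)}{Q_{ij}(\nu)}\,E_{ij}\,.
\]
Up to a factor and a Casimir function, the Hamiltonians are
\[
\mathcal H_m=\sum_{l\neq m}\sum_{i,j}\frac{Q_{ij}(z_l)}{Q_{ij}(z_m)}\,\frac{\sigma_m^{ij}\sigma_l^{ji}}{z_m^N-z_l^N}
-\frac1{2(z_m^N-a)}\sum_{i,j\,:\,Q_i\neq Q_j}\sigma_m^{ij}\sigma_m^{ji}\,.
\]
In the variables $h(z_l)^{-1}\sigma_lh(z_l)$, they depend on the $Q_i$ only through $\fp$ and $a$. In the same way, the formula for $\rb$ in Theorem \ref{thm:rat1} shows that every rational solution with $\tau(\infty)\neq\infty$ gives the ordinary Gaudin model with sites $\pi(z_l)$.

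\section{Conclusions and outlook}

Theorems \ref{thm:conv} and \ref{thm:ind} determine, for every simple Lie algebra, the foldings which satisfy the classical Yang--Baxter equation. They are those attached to the reduction groups, cyclic or not, for which \eqref{ineq} is an equality. For the three standard $r$-matrices of $\fsl_2$ this gave all solutions of the $N$-reflection equation, for every $N$.

In higher rank the results are less explicit in two respects. First, for $n\geq3$ we have not solved the rank condition \eqref{rank} when some $Q_i$ coincide. A list of normal forms cannot be expected there. For $N\geq7$, the bound \eqref{deg} allows the block matrices $h=\left(\begin{smallmatrix}1&\lda+\lda^2A+\lda^3A'\\0&1\end{smallmatrix}\right)$, so a classification up to conjugation would contain that of pairs $(A,A')$ up to simultaneous similarity. Second, outside the cases of Section \ref{sec:sol} we have the criterion of Theorem \ref{thm:ind} but no parametrization. This concerns in particular cases (T) and (E) for $n\geq3$.

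The quantization problem raised in \cite{CC} remains open. Proposition \ref{coid} shows that for $N\geq3$ the answer cannot be a coideal subalgebra for the usual coproduct.

\begin{thebibliography}{99}

\bibitem{BV} O. Babelon, C.M. Viallet, {\it Hamiltonian structures and Lax equations}, Phys. Lett. {\bf B237} (1990) 411.

\bibitem{Skr} T. Skrypnyk, {\it Generalized Gaudin spin chains, nonskew symmetric r-matrices, and reflection equation algebras}, J. Math. Phys. {\bf 48} (2007) 113521.

\bibitem{Sk} E.K. Sklyanin, {\it Boundary conditions for integrable equations}, Funct. Anal. Appl. {\bf 21} (1987) 164.

\bibitem{CY} N. Cramp\'e, C.A.S. Young, {\it Integrable models from twisted half loop algebras}, J. Phys. {\bf A40} (2007) 5491.

\bibitem{VY} B. Vicedo, C.A.S. Young, {\it Cyclotomic Gaudin models: construction and Bethe ansatz}, Commun. Math. Phys. {\bf 343} (2016) 971.

\bibitem{Sto} J. Stokman, {\it Folded and contracted solutions of coupled classical dynamical Yang--Baxter and reflection equations}, \texttt{arXiv:2104.11144}.

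\bibitem{CC} V. Caudrelier, N. Cramp\'e, {\it Classical $N$-reflection equation and Gaudin models}, Lett. Math. Phys. {\bf 109} (2019) 843, \texttt{arXiv:1803.09931}.

\bibitem{Mik} A.V. Mikhailov, {\it The reduction problem and the inverse scattering method}, Physica {\bf 3D} (1981) 73.

\bibitem{RF} N.Y. Reshetikhin, L.D. Faddeev, {\it Hamiltonian structures for integrable models of field theory}, Theor. Math. Phys. {\bf 56} (1983) 847.

\bibitem{AT} J. Avan, M. Talon, {\it Graded $R$-matrices for integrable systems}, Nucl. Phys. {\bf B352} (1991) 215.

\bibitem{dVG} H.J. de Vega, A. Gonz\'alez-Ruiz, {\it Boundary K-matrices for the XYZ, XXZ and XXX spin chains}, J. Phys. {\bf A27} (1994) 6129.

\bibitem{MRS} M. Mintchev, E. Ragoucy, P. Sorba, {\it Spontaneous symmetry breaking in the $gl(N)$-NLS hierarchy on the half line}, J. Phys. {\bf A34} (2001) 8345.

\bibitem{RV} V. Regelskis, B. Vlaar, {\it Solutions of the $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}, \texttt{arXiv:1803.06491}.

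\bibitem{Ch} I.V. Cherednik, {\it Definition of $\tau$-functions for generalized affine Lie algebras}, Funct. Anal. Appl. {\bf 17} (1983) 243.

\bibitem{BG} I. Burban, L. Galinat, {\it Torsion free sheaves on Weierstrass cubic curves and the classical Yang--Baxter equation}, \texttt{arXiv:1612.04586}.

\bibitem{Ab} R. Abedin, {\it Geometrization of solutions of the generalized classical Yang--Baxter equation and a new proof of the Belavin--Drinfeld trichotomy}, \texttt{arXiv:2107.10722}.

\bibitem{St} A. Stolin, {\it On rational solutions of Yang--Baxter equation for $\mathfrak{sl}(n)$}, Math. Scand. {\bf 69} (1991) 57.

\bibitem{At} M.F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. {\bf 7} (1957) 414.

\bibitem{BH} I. Burban, T. Henrich, {\it Vector bundles on plane cubic curves and the classical Yang--Baxter equation}, \texttt{arXiv:1202.5738}.

\bibitem{BC} S. Belliard, N. Cramp\'e, {\it Coideal algebras from twisted Manin triples}, \texttt{arXiv:1202.2312}.

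\bibitem{Sch} G. Schrader, {\it Integrable systems from the classical reflection equation}, \texttt{arXiv:1405.5506}.

\end{thebibliography}
\end{document}
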